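\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[tw]{Example}

\newcommand{\fK}{\mathfrak{K}}
\newcommand{\hK}{\mathfrak{K}^{\heartsuit}}
\newcommand{\KK}{\langle\hK,\fK\rangle}
\newcommand{\Ef}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\id}{\operatorname{id}}
\newcommand{\map}[3]{#1\colon #2\to #3}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\Gurarii}{Gurari\u\i}

\title{Approximate \fra\ limits via nested balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

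\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kubi\'s's theorem on the existence, uniqueness, almost homogeneity and weak universality of \fra\ sequences in normed categories.
The last three properties are read off one decreasing chain of balls, and no series of errors has to be summed.
\end{abstract}

\tableofcontents

\section{Introduction}

Think of a category of small objects, such as finite-dimensional Banach spaces, and of the big objects assembled from sequences of them.
\fra\ theory looks for one sequence that absorbs all the others and in which all copies of a small object look alike.
In metric situations one has to accept diagrams that commute only up to a small error, and arrows that are only nearly embeddings.
The \Gurarii\ space is the standard example.

Kubi\'s~\cite{K} found an abstract setting for this, called a \emph{normed category}.
His main result consists of Theorems 3.3, 3.5, 3.6 and 3.7 of~\cite{K}.
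It says that a directed normed category with almost amalgamations has a \fra\ sequence exactly when it is separable, and that this sequence is unique, almost homogeneous and weakly universal.
The aim of this note is a simpler proof of all four assertions, with no additional hypotheses.
They are Theorems~\ref{Exist}, \ref{Unique}, \ref{Homog} and~\ref{Univ} below.

In~\cite{K}, uniqueness comes from a back-and-forth induction with summable errors, followed by telescoping estimates.
Homogeneity is reduced to that induction by a further approximate diagram, and universality has an induction of its own.
Three auxiliary propositions (2.5, 2.7 and 3.2 there) feed these arguments.

We replace all this by two short lemmas and one recursion.
A requirement of the form ``send $p$ to within $r$ of $q$'' defines a \emph{ball}.
Its elements are cospans between the two sequences, so arrows going forth and arrows going back belong to the same balls.
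The \fra\ property says that every admissible ball contains an arbitrarily small admissible ball centered at an arrow.
Iteration gives a decreasing chain of balls, and \emph{each center lies in all the earlier balls}.
This one remark contains the convergence of the arrows in both directions, the fact that the two limits are mutually inverse, and the initial condition needed for homogeneity.
The radii only have to tend to zero.

The closest earlier work besides~\cite{K} is that of Ben Yaacov~\cite{BY} on metric structures, extended by Masumoto~\cite{M}.
The principle that refining open conditions can replace the summation of errors is Ben Yaacov's.
He implements it by a calculus of bi-Kat\v etov maps, with their compositions, topology and strict refinements.
That calculus refers to points of structures, which an abstract category does not have; here Lemma~\ref{Shrink} takes its place.
Our distance $d$ is the categorical form of his $d^{\mathcal K}$ and of the distance between types in metric abstract elementary classes~\cite{HH}, where the triangle inequality also comes from amalgamation.
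The later categorical treatments \cite{BK,CV,G} concern other settings and proceed by approximate intertwining.
For existence we adapt the usual bookkeeping argument of the discrete theory~\cite{Kseq}, and we claim no new idea there.

Section~\ref{SecCat} fixes the definitions and proves the triangle inequality for $d$.
Section~\ref{SecGen} proves the four assertions, without quoting any result from the literature.
Section~\ref{SecApp}, which is not needed for them, shows that the homogeneity estimate obtained on the way is exact.

\section{Metric-enriched categories}\label{SecCat}

Apart from $d$, the notions in this section come from~\cite{K}.
We write composition as juxtaposition.
A category $\fK$ is \emph{metric-enriched} if each hom-set carries a metric $\rho$, with values in $[0,\infty]$, such that
\begin{equation}
\rho(hfg,\,hf'g)\loe\rho(f,f')
\tag{M}\label{M}
\end{equation}
for all composable arrows. We mostly use (\ref{M}) without comment.

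\subsection{Norms}

A \emph{normed category} is a pair $\KK$, where $\fK$ is a nonempty metric-enriched category and $\hK$ is a subcategory containing all the objects.
We fix such a pair.
An \emph{arrow} is an arrow of $\fK$, and a \emph{$\heartsuit$-arrow} is an arrow of $\hK$.
For arrows $p,q$ with the same domain, and for any arrow $f$, put
$$d(p,q)=\inf_{i,j}\rho(ip,jq),\qquad \mu(f)=d(\id,f).$$
Here $i,j$ range over the $\heartsuit$-arrows for which $ip$ and $jq$ are defined and have the same codomain, and $\inf\emptyset=\infty$.
The function $d$ is symmetric, and $\mu$ is the \emph{norm} of~\cite{K}.
For all composable arrows with $i\in\hK$ we have
\begin{equation}
\mu(i)=0,\qquad d(p,gp)\loe\mu(g),\qquad \mu(gi)\loe\mu(g).
\label{Basic}
\end{equation}
The first formula is clear.
The other two follow from $\rho(i'p,j'gp)\loe\rho(i',j'g)$, where for the last one we take $p=i$.

\subsection{Sequences and approximate arrows}

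A \emph{sequence} $\vec x$ is a functor from $\omega$ to $\hK$, with bonding arrows $\map{x_n^m}{x_n}{x_m}$.
An \emph{approximate arrow} $\map F{\vec x}{\vec y}$ is a family of arrows $\map{F_n}{x_n}{y_{\phi(n)}}$, with $\phi$ strictly increasing, such that
$$\Delta_n(F):=\sup_{m>n}\rho\bigl(F_m x_n^m,\;y_{\phi(n)}^{\phi(m)}F_n\bigr)\longrightarrow0 .$$
Composition and distance are given by
$$(GF)_n=G_{\phi(n)}F_n,\qquad
\rho(F,F')=\lim_n\lim_m\rho\bigl(y_{\phi(n)}^mF_n,\;y_{\phi'(n)}^mF'_n\bigr),$$
and approximate arrows at distance zero are identified.

This defines a metric-enriched category, for the following routine reasons.
The inner limit $D_n(F,F')$ is the limit of a non-increasing sequence.
The outer limit exists because $D_n(F,F')\loe D_m(F,F')+\Delta_n(F)+\Delta_n(F')$ for $m>n$.
Finally, $\Delta_n(GF)\loe\Delta_n(F)+\Delta_{\phi(n)}(G)$, while $D_n(GF,G'F)\loe D_{\phi(n)}(G,G')$ and $D_n(GF,GF')\loe D_n(F,F')+\Delta_{\phi(n)}(G)+\Delta_{\phi'(n)}(G)$.

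A \emph{$0$-arrow} is an approximate arrow given by a family with $\mu(F_n)\to0$.
A \emph{$0$-isomorphism} is an invertible $0$-arrow whose inverse is also a $0$-arrow.
Objects and arrows of $\fK$ are regarded as constant sequences and constant families.
An arrow $\map pa{x_k}$ induces the approximate arrow $\map{\overline p}a{\vec x}$ with terms $x_k^{k+n}p$.
For every approximate arrow $\map Ia{\vec x}$ we have $\rho(I,\overline{I_n})\loe\Delta_n(I)\to0$.

\subsection{Almost amalgamations}

The pair $\KK$ is \emph{directed} if any two objects have $\heartsuit$-arrows into a common object.
It has the \emph{almost amalgamation property} if for all $\heartsuit$-arrows $f,g$ with the same domain and all $\eps>0$ there are $\heartsuit$-arrows $i,j$ with $\rho(if,jg)<\eps$.

\begin{lm}\label{Triangle}
Under the almost amalgamation property, $d$ satisfies the triangle inequality. In particular,
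$$d(p,q)\loe\mu(p)+\mu(q)\qquad\text{and}\qquad\mu(gf)\loe\mu(g)+\mu(f).$$
\end{lm}

\begin{proof}
Let $p,q,t$ have the same domain, let $\delta>0$, and take $\heartsuit$-arrows $i,j,i',j'$ for which $\rho(ip,jq)$ and $\rho(i'q,j't)$ are defined.
Choose $\heartsuit$-arrows $e,e'$ with $\rho(ej,e'i')<\delta$. Then
$$d(p,t)\loe\rho(eip,e'j't)\loe\rho(ip,jq)+\delta+\rho(i'q,j't).$$
Taking infima gives the triangle inequality.
Now apply it to the triples $p,\id,q$ and $\id,f,gf$, and use (\ref{Basic}).
\end{proof}

\section{Generic sequences}\label{SecGen}

Following~\cite{K}, we call a sequence $\vec u$ \emph{\fra} if for every $\eps>0$ the following hold.
\begin{enumerate}
\item[(U)] Each object has an arrow of norm $<\eps$ into some $u_n$.
\item[(A)] For each $n$ and each $\heartsuit$-arrow $\map f{u_n}y$ there are $m>n$ and an arrow $\map gy{u_m}$ with $\mu(g)<\eps$ and $\rho(gf,u_n^m)<\eps$.
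\end{enumerate}
Throughout this section $\delta_n=1/(n+1)$.

\subsection{Separability}

A subcategory $\Ef\subseteq\hK$ is \emph{dominating} if for every $\eps>0$ the following hold.
\begin{enumerate}
\item[($D_1$)] Each object has an arrow of norm $<\eps$ into some $\Ef$-object.
\item[($D_2$)] For each $\heartsuit$-arrow $\map fay$ whose domain is an $\Ef$-object there are an arrow $\map gyb$ and an $\Ef$-arrow $\map tab$ with $\mu(g)<\eps$ and $\rho(gf,t)<\eps$.
\end{enumerate}
The pair $\KK$ is \emph{separable} if it has a countable dominating subcategory.

\begin{tw}[Existence]\label{Exist}
A directed normed category with the almost amalgamation property has a \fra\ sequence if and only if it is separable.
Moreover, every countable dominating subcategory contains a sequence that is \fra\ in $\KK$.
\end{tw}

In~\cite{K} the last assertion is made for subcategories that are themselves directed and have almost amalgamations. We do not need these assumptions.

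\begin{proof}
The bonding arrows of a \fra\ sequence generate a countable subcategory, for which ($D_1$) and ($D_2$) follow from (U) and (A).

Conversely, let $\Ef$ be countable and dominating. By ($D_1$) it has an object $u_0$.
Let $\pair{k_n}{t_n}$ list each element of $\omega\times\Ef$ infinitely often.
Suppose $u_0\to\dots\to u_n$ has been built in $\Ef$.
Put $\pair kt=\pair{k_n}{t_n}$ if $k_n\loe n$ and $t_n$ has domain $u_{k_n}$, and $\pair kt=\pair n{\id_{u_n}}$ otherwise.
Choose $\heartsuit$-arrows $i,j$ with $\rho(iu_k^n,jt)<\delta_n$.
Applying ($D_2$) to $i$, choose an $\Ef$-arrow $\map{u_n^{n+1}}{u_n}{u_{n+1}}$ and an arrow $g$ with $\mu(g)<\delta_n$ and $\rho(gi,u_n^{n+1})<\delta_n$.
Then $h_n=gj$ satisfies
$$\mu(h_n)<\delta_n\qquad\text{and}\qquad\rho(h_nt,u_k^{n+1})<2\delta_n.$$

To check (A), let $\map f{u_k}y$ be a $\heartsuit$-arrow.
By ($D_2$) there are $g$ and $t\in\Ef$ with $\mu(g)<\eps/2$ and $\rho(gf,t)<\eps/2$.
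Take $n\goe k$ with $\pair{k_n}{t_n}=\pair kt$ and $\delta_n<\eps/4$.
Then $\rho(h_ngf,u_k^{n+1})<\eps$, and $\mu(h_ng)<\eps$ by Lemma~\ref{Triangle}.
To check (U) for an object $a$, take $\heartsuit$-arrows $\map iaw$ and $\map j{u_0}w$.
Condition (A) for $j$ gives $\map gw{u_m}$ with $\mu(g)<\eps$, and then $\mu(gi)<\eps$.
\end{proof}

\subsection{Nested balls}

Fix sequences $\vec x$ and $\vec y$.
An arrow into or out of a term of a sequence is always given together with the index of that term.
For $\map pa{x_k}$ and $\map\alpha{x_m}w$ with $m\goe k$, write $\alpha\cdot p=\alpha\,x_k^m\,p$, and similarly for $\vec y$.

Let $\map pa{x_k}$, $\map qa{y_l}$ and $r>0$.
The \emph{ball} $B(p,q,r)$ of radius $r$ consists of all pairs of arrows
$$\map\alpha{x_m}w,\qquad\map\beta{y_n}w\qquad(m\goe k,\ n\goe l,\ w\text{ any object})$$
such that
$$\rho(\alpha\cdot p,\;\beta\cdot q)<r.$$
We call this ball (more precisely, the triple defining it) \emph{admissible} if $d(p,q)<r$.

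For $\map f{x_k}{y_l}$, the ball $B(\id,f,r)$ contains the pair $\pair f\id$, which we call its \emph{center}.
It is admissible exactly when $\mu(f)<r$.
In the same way, for $\map g{y_l}{x_k}$, the ball $B(g,\id,r)$ contains its center $\pair\id g$ and is admissible exactly when $\mu(g)<r$.

\begin{lm}\label{Shrink}
Assume that $\vec y$ satisfies {\rm(A)} and that $B(p,q,r)$ is admissible, where $\map pa{x_k}$ and $\map qa{y_l}$.
Then for every small enough $s>0$ there are $m>l$ and $\map f{x_k}{y_m}$ such that $\mu(f)<s$ and
$$B(\id,f,s)\subseteq B(p,q,r).$$
\end{lm}

\begin{proof}
Take $\heartsuit$-arrows $i,j$ with $\rho(ip,jq)<r$, and let $s$ satisfy $\rho(ip,jq)+2s<r$.
Condition (A) gives $m>l$ and an arrow $g$ with $\mu(g)<s$ and $\rho(gj,y_l^m)<s$.
$$\xymatrix{
a \ar[r]^p \ar[d]_q & x_k \ar[d]_i \ar@{-->}[dr]^{f} & \\
y_l \ar[r]^j \ar@/_1.2pc/[rr]_{y_l^m} & w \ar[r]^g & y_m
}$$
Put $f=gi$. Then $\mu(f)<s$ by (\ref{Basic}), and $\rho(fp,y_l^mq)\loe\rho(ip,jq)+s<r-s$.
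So each $\pair\alpha\beta\in B(\id,f,s)$ satisfies
$$\rho(\alpha\cdot p,\beta\cdot q)\loe\rho\bigl(\alpha\cdot p,\beta\cdot(fp)\bigr)+\rho\bigl(\beta\cdot(fp),\beta\cdot(y_l^mq)\bigr)<s+(r-s)=r.\qedhere$$
\end{proof}

The definition of a ball is symmetric in the two sequences, so the lemma also holds with their roles exchanged.

\begin{tw}\label{Main}
Let $\vec y$ satisfy {\rm(A)}, and let $\map pa{x_k}$, $\map qa{y_l}$ be arrows with $d(p,q)<r$.
Assume that
\begin{enumerate}
\item[{\rm(i)}] $\vec x$ satisfies {\rm(A)}, or
\item[{\rm(ii)}] $\KK$ has the almost amalgamation property.
\end{enumerate}
Then there is a $0$-arrow $\map F{\vec x}{\vec y}$ with $\rho(F\overline p,\overline q)\loe r$.
In case {\rm(i)} it can be chosen to be a $0$-isomorphism.
\end{tw}

\begin{proof}
We choose admissible balls
$$B(p,q,r)=C_0\supseteq B_0\supseteq C_1\supseteq B_1\supseteq\cdots,$$
where $B_n$ and $C_{n+1}$ have radii $<\delta_n$.
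Given $C_n$, Lemma~\ref{Shrink} provides
$$B_n=B(\id,f_n,r_n),\qquad\map{f_n}{x_{k_n}}{y_{l_n}}.$$
In case (i), the same lemma with the sequences exchanged provides
$$C_{n+1}=B(g_n,\id,s_n),\qquad\map{g_n}{y_{l_n}}{x_{k_{n+1}}}.$$
Otherwise we put $k_{n+1}=k_n+1$ and $C_{n+1}=B(x_{k_n}^{k_{n+1}},f_n,r_n)$.
This ball lies in $B_n$ by definition, and it is admissible by Lemma~\ref{Triangle}, since bonding arrows have norm $0$.
In both cases $k=k_0<k_1<\cdots$ and $l<l_0<l_1<\cdots$.

Let $m>n$. The center $\pair{f_m}\id$ of $B_m$ lies in $C_0$ and in $B_n$, which means that
\begin{align}
\rho\bigl(f_m\,x_k^{k_m}\,p,\;y_l^{l_m}\,q\bigr)&<r,\label{Init}\\
\rho\bigl(f_m\,x_{k_n}^{k_m},\;y_{l_n}^{l_m}f_n\bigr)&<\delta_n.\label{FF}
\end{align}
Put $F_n=f_nx_n^{k_n}$. Then $\mu(F_n)<\delta_n$ by (\ref{Basic}), and $\Delta_n(F)\loe\delta_n$ by (\ref{FF}).
Hence $F$ is a $0$-arrow, and (\ref{Init}) gives $\rho(F\overline p,\overline q)\loe r$.

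In case (i), the center $\pair\id{g_m}$ of $C_{m+1}$ lies in $C_{n+1}$ and in $B_n$, and the center of $B_m$ lies in $C_{n+1}$. These three facts read
\begin{align}
\rho\bigl(g_m\,y_{l_n}^{l_m},\;x_{k_{n+1}}^{k_{m+1}}g_n\bigr)&<\delta_n,\label{GG}\\
\rho\bigl(g_m\,y_{l_n}^{l_m}f_n,\;x_{k_n}^{k_{m+1}}\bigr)&<\delta_n,\label{GF}\\
\rho\bigl(f_m\,x_{k_{n+1}}^{k_m}g_n,\;y_{l_n}^{l_m}\bigr)&<\delta_n.\label{FG}
\end{align}
As before, (\ref{GG}) shows that $G_n=g_ny_n^{l_n}$ defines a $0$-arrow $\map G{\vec y}{\vec x}$.
By (\ref{GF}) with $m=l_n$ and (\ref{FG}) with $m=k_{n+1}$, the arrows $(GF)_n$ and $(FG)_n$ are within $\delta_n$ of the corresponding bonding arrows.
Thus $GF=\id$ and $FG=\id$.
\end{proof}

\subsection{Uniqueness, almost homogeneity and weak universality}

It remains to choose the first ball.

\begin{tw}[Uniqueness]\label{Unique}
In any normed category, every two \fra\ sequences are $0$-isomorphic.
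\end{tw}

\begin{proof}
Let $\vec v$ and $\vec u$ be \fra. By (U) there is $\map q{v_0}{u_l}$ with $\mu(q)<1$.
Apply Theorem~\ref{Main}(i) with $p=\id_{v_0}$ and $r=1$.
\end{proof}

\begin{tw}[Almost homogeneity]\label{Homog}
Let $\vec u$ be a \fra\ sequence in a normed category with the almost amalgamation property.
Let $\map Ia{\vec u}$ and $\map Jb{\vec u}$ be $0$-arrows, and let $\map fab$ be an arrow with $\mu(f)<\eps$.
Then some $0$-isomorphism $\map H{\vec u}{\vec u}$ satisfies $\rho(HI,Jf)<\eps$.
\end{tw}

\begin{proof}
Fix $r$ with $\mu(f)<r<\eps$.
For large $n$ we have $\rho(I,\overline{I_n})+\rho(J,\overline{J_n})<\eps-r$ and, by Lemma~\ref{Triangle},
$$d(I_n,J_nf)\loe\mu(I_n)+\mu(J_n)+\mu(f)<r.$$
Theorem~\ref{Main}(i) gives a $0$-isomorphism $H$ with $\rho(H\overline{I_n},\overline{J_n}f)\loe r$.
Hence $\rho(HI,Jf)<\eps$.
\end{proof}

\begin{tw}[Weak universality]\label{Univ}
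Let $\vec u$ be a \fra\ sequence in a normed category with the almost amalgamation property.
Then every sequence $\vec x$ has a $0$-arrow into $\vec u$.
\end{tw}

\begin{proof}
By (U) there is $\map q{x_0}{u_l}$ with $\mu(q)<1$.
Apply Theorem~\ref{Main}(ii) with $p=\id_{x_0}$ and $r=1$.
\end{proof}

\section{Applications}\label{SecApp}

Theorem~\ref{Main} allows arrows $p,q$ of any norm, and its bound cannot be improved.

\begin{wn}\label{Orbit}
Let $\vec u$ be a \fra\ sequence in a normed category with the almost amalgamation property.
For all arrows $\map pa{u_k}$ and $\map qa{u_l}$,
$$\inf_H\rho(H\overline p,\overline q)=d(p,q),$$
where $H$ ranges over the $0$-isomorphisms of $\vec u$ onto itself.
\end{wn}

\begin{proof}
Theorem~\ref{Main} gives the inequality $\loe$.
For the converse, let $H$ have terms $\map{H_n}{u_n}{u_{\phi(n)}}$ with $\mu(H_n)\to0$.
For $n\goe k$ and large $m$ put $h=u_{\phi(n)}^mH_nu_k^n$.
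By Lemma~\ref{Triangle} and (\ref{Basic}),
$$d(p,q)\loe d(p,hp)+d(hp,u_l^mq)+d(u_l^mq,q)\loe\mu(H_n)+\rho(hp,u_l^mq).$$
Let $m\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{ex}
Let $\fK$ consist of the operators of norm $\loe1$ between finite-dimensional Banach spaces, with $\rho(f,g)=\|f-g\|$, and let $\hK$ consist of the isometric embeddings.
For $\map pEX$ and $\map qEY$ put
$$\gamma=\sup_{\|e\|\loe1}\bigl|\,\|pe\|-\|qe\|\,\bigr|.$$
Clearly $d(p,q)\goe\gamma$.
Imitating \cite[Example~2.2]{K}, give $X\oplus Y$ the seminorm
$$\|\pair xy\|=\inf_{e\in E}\bigl(\|x-pe\|+\|y+qe\|+\gamma\|e\|\bigr)$$
and divide by its kernel.
The canonical maps $i,j$ from $X,Y$ are isometric by the choice of $\gamma$, and $\|ip-jq\|\loe\gamma$.
So $d(p,q)=\gamma$.
The \fra\ sequence of this category converges to the \Gurarii\ space \cite[Section~4.1]{K}.
For operators $p,q$ into terms of that sequence, Corollary~\ref{Orbit} therefore identifies $\gamma$ as the distance from $q$ to the orbit of $p$ under the linear isometry group of the \Gurarii\ space.
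\end{ex}

\end{document}
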